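\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\providecommand{\RR}{\mathbb{R}}
\providecommand{\cB}{\mathcal{B}}
\providecommand{\pH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof that Young's basis for the slice is orthogonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus gave an explicit basis for the harmonic multilinear polynomials, proved that it is orthogonal under every exchangeable measure, and computed its norms. We obtain the orthogonality and the norms together from one short induction, which deletes two variables and absorbs their squared difference into the measure. The only algebraic input is the identity $(x-y)z+(y-z)x+(z-x)y=0$.

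The argument works for any symmetric bilinear form that is invariant under permuting the variables. It therefore also shows, with no further computation, that the basis diagonalizes the Johnson and Kneser graphs. The paper is self-contained.
\end{abstract}

\section{Introduction} \label{sec:introduction}

The \emph{slice} $\binom{[n]}{k}$ consists of the points of $\{0,1\}^n$ with exactly $k$ ones. The Fourier characters are not orthogonal on it, and Filmus~\cite{Filmus} described a family of polynomials that can take their place. For an increasing sequence $B=(b_1,\ldots,b_d)$ in $[n]$ with $b_i \geq 2i$ for all $i$, let
\[
 \chi_B = \sum_A \prod_{i=1}^d (x_{a_i}-x_{b_i}),
\]
where $A$ runs over the sequences of $d$ distinct indices outside $B$ with $a_i<b_i$ for all $i$. The main theorem of~\cite{Filmus} (Theorems~3.1 and~3.2 in the arXiv version, whose numbering we use) says that the $\chi_B$ form a basis for the multilinear polynomials annihilated by $\sum_i \partial/\partial x_i$, and that under every exchangeable measure
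\[
 \EE[\chi_B\chi_C]=0 \quad (B \neq C), \qquad
 \EE[\chi_B^2] = \prod_{i=1}^d \binom{b_i-2(i-1)}{2} \cdot \EE\Bigl[\prod_{i=1}^d (x_{2i-1}-x_{2i})^2\Bigr].
\]
The original proof of the first formula builds a sign-reversing involution on labelled graphs. The proof of the second uses a weighted bijection, followed by an interpolation from product measures to general ones.

We prove both formulas at once by looking at the \emph{smallest} entries of $B$ and $C$. If these differ, then one transposition at a time shows that $\EE[\chi_B\chi_C]=0$. If both equal $b$, then we find that
\[
 \EE[\chi_B\chi_C] = \binom{b}{2} \EE\bigl[(x_1-x_2)^2\,\chi_{B'}(x_3,\ldots,x_n)\,\chi_{C'}(x_3,\ldots,x_n)\bigr],
\]
where $B'$ and $C'$ result from dropping the first entry and lowering the others by $2$. Weighting an exchangeable measure by $(x_1-x_2)^2$ leaves it exchangeable in $x_3,\ldots,x_n$, so induction finishes the proof. The generality of the theorem is thus what makes the induction run. The whole argument is Lemma~\ref{lem:swap} and Theorem~\ref{thm:gram}.

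\paragraph{Related work} Up to scaling, the $\chi_B$ are the Gelfand--Tsetlin basis of the two-row representations of $S_n$, for which Vershik and Tsilevich~\cite{VT} had given explicit formulas. Srinivasan~\cite{Srinivasan} constructs the basis recursively by adding the \emph{last} coordinate. Feinsilver~\cite{Feinsilver} derives it from the representation theory of $\mathfrak{su}(2)$, as products of linear forms in variables whose squares vanish.

The shortest earlier route to the full theorem that we know has three stages. First, Srinivasan's recursive vectors are shown to be orthogonal for the standard inner product, and their norms are found. This is done by inductions based on the commutation relation between the up and down operators; see Rao~\cite[Section~3]{Rao} for an exposition. Second, these vectors are identified with the $\chi_B$, as in a note of Filmus and Lindzey~\cite{FL}, which also gives a Gram--Schmidt construction. Third, the result is transferred to all exchangeable measures, using either irreducibility and Schur's lemma or a theorem of Filmus and Mossel~\cite[Theorem~3.10]{FM}. Our induction replaces all three stages. It works directly with the explicit formula and the given measure, and needs no up operator, no reference inner product and no transfer theorem.

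Several ingredients are not ours. Filmus and Mossel~\cite[Section~3.1]{FM} already pass to $n-2$ variables by dividing $f-f^{(i\;j)}$ by $x_i-x_j$, in order to prove that harmonic representations exist and are unique. The three-term identity is the classical Pl\"ucker (or Garnir) relation, and a form of it is used in~\cite[Lemma~5.3]{Filmus} to compute the action of adjacent transpositions. Pairing a symmetric vector with an antisymmetric one is standard in the theory of Specht modules~\cite{James}. Lemma~\ref{lem:degree} is taken from~\cite[Lemma~2.1]{Filmus}, and Lemma~\ref{lem:count} is the ballot count. The spanning argument in Theorem~\ref{thm:basis} is the usual branching on the last coordinate, as in~\cite{Srinivasan}. Our contribution is the recursion on the first entry with a changing measure, which we have not seen elsewhere.

\paragraph{Synopsis} Section~\ref{sec:polynomials} contains the definitions and two standard facts. Section~\ref{sec:basis} proves the main theorem. Section~\ref{sec:slice} deduces the statements about the slice and about the Johnson and Kneser graphs. We do not revisit the application to Friedgut's theorem given in~\cite{Filmus}.

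\paragraph{Notation} We write $[n]=\{1,\ldots,n\}$ and $n^{\underline{d}}=n(n-1)\cdots(n-d+1)$. For $\pi \in S_n$, the polynomial $f^\pi$ is obtained from $f$ by substituting $x_{\pi(i)}$ for each $x_i$. For $b \leq n$, we regard $S_b$ as the subgroup of $S_n$ that fixes all indices above $b$. Subsets of $[n]$ are identified with their indicator vectors.

\section{Harmonic polynomials and top sets} \label{sec:polynomials}

Our terminology follows~\cite{Filmus}, where it is drawn from Dunkl~\cite{Dunkl} and from Frankl and Graham~\cite{FranklGraham}.

\begin{definition} \label{def:harmonic}
A polynomial $f \in \RR[x_1,\ldots,x_n]$ is \emph{multilinear} if it has degree at most $1$ in each variable, and \emph{harmonic} if $\sum_i \partial f/\partial x_i=0$. Let $\pH_n$ be the space of polynomials with both properties, and let $\pH_n^{=d}$ be its subspace of homogeneous polynomials of degree $d$.
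\end{definition}

The space $\pH_n$ is the direct sum of the $\pH_n^{=d}$, and it is closed under permuting the variables. By the product rule, a product of harmonic multilinear polynomials in disjoint sets of variables is again harmonic and multilinear.

\begin{lemma} \label{lem:degree}
If $2d>n$ then $\pH_n^{=d}=\{0\}$.
\end{lemma}
\begin{proof}
Let $f \in \pH_n^{=d}$, and let $\mathbf{1}$ be the all-ones vector. By the chain rule, $f(x+t\mathbf{1})$ does not depend on $t$. For $|S|=d$, the coefficient of $\prod_{i \in S}x_i$ is therefore $f(S)=f(S-\mathbf{1})$. The vector $S-\mathbf{1}$ has only $n-d<d$ nonzero coordinates, so every monomial of $f$ vanishes on it.
\end{proof}

Next we describe the set that indexes the basis.

\begin{definition} \label{def:top-set}
A \emph{top set} of length $d \geq 0$ is an increasing sequence $B=(b_1,\ldots,b_d)$ in $[n]$ with $b_i \geq 2i$ for all $i$. Let $\cB_{n,d}$ be the set of these, and let $\cB_n=\bigcup_d \cB_{n,d}$. We write $A<B$ if $A=(a_1,\ldots,a_d)$ is a sequence of distinct elements of $[n]\setminus B$, not necessarily increasing, with $a_i<b_i$ for all $i$.
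\end{definition}

Once $a_1,\ldots,a_{i-1}$ are chosen, exactly $b_i-2i+1$ values remain for $a_i$. Thus the top sets are the increasing sequences $B$ that admit some $A<B$, which is how~\cite{Filmus} defines them.

\begin{lemma} \label{lem:count}
If $0 \leq 2k \leq n+1$ then the number $N(n,k)$ of top sets of length at most $k$ is $\binom{n}{k}$.
\end{lemma}
\begin{proof}
We use induction on $n+k$, the case $k=0$ being clear. If $n=2k-1$ then no top set has length $k$, so $N(n,k)=N(n,k-1)=\binom{n}{k-1}=\binom{n}{k}$. If $n \geq 2k$, we separate the top sets according to whether they end in $n$, and get $N(n,k)=N(n-1,k)+N(n-1,k-1)=\binom{n}{k}$.
\end{proof}

\section{Young's basis and its inner products} \label{sec:basis}

We use only one property of an exchangeable measure.

\begin{definition} \label{def:invariant}
An \emph{invariant form} on $\pH_n$ is a symmetric bilinear form such that $\langle f^\pi,g^\pi\rangle=\langle f,g\rangle$ for all $\pi \in S_n$. It need not be definite.
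\end{definition}

The main example is $\langle f,g\rangle=\EE_\mu[fg]$, where $\mu$ is any exchangeable distribution on $\RR^n$ for which these expectations exist.

\begin{definition} \label{def:young}
For $B \in \cB_{n,d}$, let
\[
 \chi_B=\sum_{A<B}\prod_{i=1}^d (x_{a_i}-x_{b_i}) \in \pH_n^{=d}, \qquad
 c_B=\prod_{i=1}^d \binom{b_i-2(i-1)}{2}>0.
\]
For an integer $d \leq n/2$, let $\chi_d=\chi_{(2,4,\ldots,2d)}=\prod_{i=1}^d (x_{2i-1}-x_{2i})$. The empty top set has $\chi_\emptyset=\chi_0=1$ and $c_\emptyset=1$, and by convention its first entry is $n+1$.
\end{definition}

A permutation of the indices below $b_1$ merely permutes the sequences $A<B$. Hence
\begin{equation} \label{eq:symmetric}
 \chi_B \text{ is symmetric in } x_1,\ldots,x_{b_1-1}.
\end{equation}

Now let $B \in \cB_{n,d}$ be nonempty, and put $b=b_1$. The sequence $B'=(b_2-2,\ldots,b_d-2)$ belongs to $\cB_{n-2,d-1}$, and $c_B=\binom{b}{2}c_{B'}$. For distinct $i,j \in [b]$, let $x^{ij}$ be the list $x_1,\ldots,x_n$ with $x_i$ and $x_j$ deleted, and define
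\[
 u_{ij}=(x_i-x_j)\,\chi_{B'}(x^{ij}) \in \pH_n.
\]
Note that $u_{ji}=-u_{ij}$. The next lemma says that the $u_{ij}$ behave just like the differences $x_i-x_j$, to which they reduce when $d=1$.

\begin{lemma} \label{lem:swap}
With this notation:
\begin{enumerate}
\item[(a)] $\chi_B=\sum_{a<b}u_{ab}$.
\item[(b)] $u_{ij}^\pi=u_{\pi(i)\pi(j)}$ for all $\pi \in S_b$.
\item[(c)] $\chi_B-\chi_B^{(a\;b)}=b\,u_{ab}$ for all $a<b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), group the sequences $A<B$ by their first entry $a$. The increasing bijection $[n]\setminus\{a,b\} \to [n-2]$ sends $(b_2,\ldots,b_d)$ to $B'$, and sends the possible tails $(a_2,\ldots,a_d)$ to the sequences $A'<B'$. So the group with first entry $a$ sums to $u_{ab}$.

For (b), the first entry of $B'$ is at least $b-1$, so by~\eqref{eq:symmetric} the polynomial $\chi_{B'}$ is symmetric in its first $b-2$ arguments. In $\chi_{B'}(x^{ij})$, these arguments are the variables indexed by $[b]\setminus\{i,j\}$, and the remaining arguments are $x_{b+1},\ldots,x_n$. Thus $\pi$ carries $\chi_{B'}(x^{ij})$ to $\chi_{B'}(x^{\pi(i)\pi(j)})$.

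For (c), let $t<b$ with $t \neq a$. By multilinearity, $\chi_{B'}(x^{ab})=p+qx_t$, where $p$ and $q$ involve none of $x_a,x_b,x_t$. Applying (b) to the permutations of $\{a,b,t\}$ gives
\[
 u_{tb}-u_{ta}=(x_t-x_b)(p+qx_a)-(x_t-x_a)(p+qx_b)=(x_a-x_b)(p+qx_t)=u_{ab}.
\]
There are $b-2$ such indices $t$, so by (a) and (b),
\[
 \chi_B-\chi_B^{(a\;b)}=(u_{ab}-u_{ba})+\sum_{\substack{t<b \\ t \neq a}}(u_{tb}-u_{ta})=2u_{ab}+(b-2)u_{ab}. \qedhere
\]
\end{proof}

This is all that is needed to compute every inner product.

\begin{theorem} \label{thm:gram}
For every invariant form on $\pH_n$, every $B \in \cB_{n,d}$ and every $C \in \cB_n$,
\[
 \langle \chi_B,\chi_C\rangle=
 \begin{cases} c_B\langle\chi_d,\chi_d\rangle & \text{if } B=C, \\ 0 & \text{if } B \neq C. \end{cases}
\]
\end{theorem}
\begin{proof}
We use induction on $n$, for all invariant forms simultaneously. The claim is trivial if $B=C=\emptyset$, which covers $n \leq 1$. Otherwise, exchanging $B$ and $C$ if necessary, we may assume that $C$ is nonempty and that its first entry $m$ is at most $b_1$.

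Write $\chi_C=\sum_{a<m}v_{am}$ as in Lemma~\ref{lem:swap}(a), where $v_{ij}=(x_i-x_j)\chi_{C'}(x^{ij})$. The transposition $(a\;m)$ negates $v_{am}$, so invariance gives $\langle\chi_B,v_{am}\rangle=-\langle\chi_B^{(a\;m)},v_{am}\rangle$. Therefore
\begin{equation} \label{eq:pairing}
 \langle\chi_B,\chi_C\rangle=\frac12\sum_{a<m}\bigl\langle\chi_B-\chi_B^{(a\;m)},v_{am}\bigr\rangle.
\end{equation}
If $m<b_1$ then $B \neq C$, and every term of~\eqref{eq:pairing} vanishes by~\eqref{eq:symmetric}.

If $m=b_1$ then parts (c) and (b) of Lemma~\ref{lem:swap}, together with invariance, turn~\eqref{eq:pairing} into
\[
 \langle\chi_B,\chi_C\rangle=\frac{m}{2}\sum_{a<m}\langle u_{am},v_{am}\rangle
 =\binom{m}{2}\langle u_{12},v_{12}\rangle=\binom{m}{2}\langle\chi_{B'},\chi_{C'}\rangle',
\]
where
\[
 \langle f,g\rangle'=\bigl\langle (x_1-x_2)f(x_3,\ldots,x_n),\,(x_1-x_2)g(x_3,\ldots,x_n)\bigr\rangle.
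\]
This is an invariant form on $\pH_{n-2}$, so the induction hypothesis applies to it. If $B \neq C$ then $B' \neq C'$, and we get $0$. If $B=C$, we get $\binom{m}{2}c_{B'}\langle\chi_{d-1},\chi_{d-1}\rangle'=c_B\langle\chi_d,\chi_d\rangle$.
\end{proof}

To finish the proof of the main theorem, we check that the $\chi_B$ form a basis.

\begin{theorem} \label{thm:basis}
The polynomials $\chi_B$ with $B \in \cB_{n,d}$ form a basis of $\pH_n^{=d}$, and those with $B \in \cB_n$ form a basis of $\pH_n$. With respect to every exchangeable measure they are pairwise orthogonal, and $\|\chi_B\|^2=c_B\|\chi_d\|^2$ for $B \in \cB_{n,d}$. In particular, the spaces $\pH_n^{=d}$ are orthogonal to one another.
\end{theorem}
\begin{proof}
The orthogonality and the norms are a special case of Theorem~\ref{thm:gram}. Under the uniform measure on $\{0,1\}^n$ we have $\|\chi_d\|^2=2^{-d}>0$, so the $\chi_B$ are linearly independent.

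We show that they span $\pH_n^{=d}$ by induction on $n$. The case $d=0$ is trivial and the case $2d>n$ is Lemma~\ref{lem:degree}, so assume that $d \geq 1$ and $r=n-2d+1 \geq 1$. For $B \in \cB_{n-1,d-1}$, the sequence $(B,n)$ is a top set, and each $A<B$ extends in exactly $r$ ways to a sequence below $(B,n)$. Hence $\partial\chi_{(B,n)}/\partial x_n=-r\chi_B$.

Given $f \in \pH_n^{=d}$, the derivative $\partial f/\partial x_n$ lies in $\pH_{n-1}^{=d-1}$, so by induction it equals $\sum_{B \in \cB_{n-1,d-1}}\alpha_B\chi_B$ for some coefficients $\alpha_B$. Then $f+\frac1r\sum_B\alpha_B\chi_{(B,n)}$ does not involve $x_n$. It thus lies in $\pH_{n-1}^{=d}$, where the induction hypothesis applies again.
\end{proof}

\section{Functions on a slice} \label{sec:slice}

Fix $k \leq n/2$, and give $\binom{[n]}{k}$ the uniform measure, which is exchangeable. In this section, polynomials are viewed as functions on the slice, and $\langle\cdot,\cdot\rangle$ is the inner product of this measure.

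\begin{theorem} \label{thm:slice}
The functions $\chi_B$, where $B \in \cB_{n,d}$ and $d \leq k$, form an orthogonal basis for the real functions on $\binom{[n]}{k}$. Their norms are given by
\[
 \|\chi_B\|^2=c_B\,2^d\,\frac{k^{\underline{d}}(n-k)^{\underline{d}}}{n^{\underline{2d}}}.
\]
\end{theorem}
\begin{proof}
The function $\chi_d^2$ is the indicator of the sets that contain exactly one element from each of the pairs $\{1,2\},\ldots,\{2d-1,2d\}$. So for $d \leq k$,
\[
 \|\chi_d\|^2=2^d\binom{n-2d}{k-d}\Big/\binom{n}{k}=2^d\,\frac{k^{\underline{d}}(n-k)^{\underline{d}}}{n^{\underline{2d}}}>0.
\]
By Theorem~\ref{thm:gram}, the listed functions are orthogonal and have the stated nonzero norms. By Lemma~\ref{lem:count}, there are $\binom{n}{k}$ of them.
\end{proof}

\paragraph{Johnson and Kneser graphs} The \emph{Bose--Mesner algebra} of the Johnson scheme consists of the real matrices $M$ indexed by $\binom{[n]}{k}$ whose entry $M_{S,T}$ is a function of $|S \cap T|$. It contains the adjacency matrices of the Johnson graph ($|S \cap T|=k-1$) and of the Kneser graph ($S \cap T=\emptyset$). Since Theorem~\ref{thm:gram} allows indefinite forms, it diagonalizes all of these matrices.

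\begin{theorem} \label{thm:eigenvectors}
For every $M$ in the Bose--Mesner algebra there are numbers $\theta_0,\ldots,\theta_k$ such that $M\chi_B=\theta_d\chi_B$ whenever $B \in \cB_{n,d}$ and $d \leq k$.
\end{theorem}
\begin{proof}
The matrix $M$ is symmetric and commutes with the action of $S_n$, so $(f,g) \mapsto \langle Mf,g\rangle$ is an invariant form on $\pH_n$. By Theorem~\ref{thm:gram}, $M\chi_B$ is orthogonal to every $\chi_C$ with $C \neq B$, and so by Theorem~\ref{thm:slice} it is a multiple of $\chi_B$. The multiplier is
\[
 \frac{\langle M\chi_B,\chi_B\rangle}{\langle\chi_B,\chi_B\rangle}=\frac{c_B\langle M\chi_d,\chi_d\rangle}{c_B\langle\chi_d,\chi_d\rangle},
\]
which depends on $B$ only through $d$.
\end{proof}

To find $\theta_d$, evaluate $M\chi_d$ at a set $S$ with $S \cap [2d]=\{1,3,\ldots,2d-1\}$, for which $\chi_d(S)=1$. This gives the familiar eigenvalues $(k-d)(n-k-d)-d$ for the Johnson graph and $(-1)^d\binom{n-k-d}{k-d}$ for the Kneser graph. The former strictly decrease for $0 \leq d \leq k$, so the spaces $\pH_n^{=0},\ldots,\pH_n^{=k}$ restrict to exactly the $k+1$ eigenspaces of the Johnson scheme.

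\end{document}
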